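\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\spec}{\operatorname{spec}}

\begin{document}

\title{The $H^p-$Corona problem on bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $H^p-$Corona theorem holds on the ball and on the polydisc for all $1<p<\infty$. We show that it fails for every $p\neq2$ in this range on each irreducible bounded symmetric domain of tube type and rank at least four, for instance on the unit ball of $4\times4$ matrices. For every $p>4$ we also obtain a bounded symmetric domain on which the Corona theorem fails in the Bergman space $A^p$, and a smooth bounded convex domain on which it fails in $H^p$. The main step is a Kakeya-type construction which turns $L^p$ solutions on these symmetric domains into bounded solutions on the bidisc, where a recent counterexample of Pan, Wang and Yu applies.

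\bigskip
\noindent{\sc Mathematics Subject Classification} (2020): 32A35, 32A36, 32M15, 42B25.

\smallskip
\noindent{\sc Keywords}: Hardy space, Corona problem, bounded symmetric domain, convex domain, Kakeya set.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\C^n$ be a domain. We call $g=(g_1,\cdots,g_m)\in H^\infty(\Omega)^{\oplus m}$ a {\it Corona datum} if $\delta\le |g|\le1$ for some $\delta>0$. Let $\mathscr F$ be a Banach module over $H^\infty(\Omega)$ consisting of holomorphic functions. Denote by $C(g,\mathscr F)\in(0,\infty]$ the infimum of the numbers $A$ such that every $f\in\mathscr F$ can be written as
$$
f=g\cdot h:=g_1h_1+\cdots+g_mh_m,\qquad h\in\mathscr F^{\oplus m},\quad \|h\|_{\mathscr F}\le A\|f\|_{\mathscr F}.
$$
By the open mapping theorem, $C(g,\mathscr F)<\infty$ if and only if $g\cdot\mathscr F^{\oplus m}=\mathscr F$.

\begin{problem}[$\mathscr F-$Corona problem]\label{pr:corona}
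Is $C(g,\mathscr F)$ finite for every Corona datum $g$?
\end{problem}

For $H^\infty$ of the unit disc $\D$ the answer is yes, by Carleson's theorem \cite{Carleson}. In several variables the positive results have mostly concerned Hardy and Bergman spaces. The $H^p-$Corona theorem holds for all $1<p<\infty$ on the ball and on strongly pseudoconvex domains (Amar \cite{Amar}, Andersson--Carlsson \cite{AC}), and on the polydisc (Li \cite{Li}, Lin \cite{Lin}). Alexandre \cite{Alexandre} treated two generators on convex domains of finite type.

On general pseudoconvex domains one relies on $L^2$ methods. Skoda's theorem \cite{Skoda} settles the Bergman space $A^2$. Andersson \cite{Andersson} proved the $H^2-$Corona theorem in the presence of a plurisubharmonic defining function. Chen and Xing \cite{ChenXing} extended it to delta-regular domains and asked about arbitrary bounded pseudoconvex domains with $C^2-$boundary. Xing \cite{Xing} answered this affirmatively for all $0<p\le2$, and gave a smooth pseudoconvex counterexample with three generators for $p>2$. Finally, a recent preprint of Pan, Wang and Yu gives a negative answer for $H^\infty$ of the ball and of the polydisc. We shall use the following case of their result.

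\begin{theorem}[cf. \cite{PWY}, Theorem 1.1]\label{th:PWY}
There exists a Corona datum $g=(g_1,g_2)$ on $\D^2$ with $C(g,H^\infty(\D^2))=\infty$.
\end{theorem}

Thus on the two model domains the $H^p-$Corona theorem is what survives of Carleson's theorem. It is natural to expect the same on every bounded symmetric domain $D$, and on every smooth bounded convex domain. Here, as on the polydisc, $H^p(D)$ is defined by
$$
\|f\|_{H^p(D)}^p=\sup_{0<t<1}\int_S|f(t\zeta)|^p\,d\sigma(\zeta),
$$
where $D$ is in its Harish-Chandra realization and $\sigma$ is the invariant probability measure on the Shilov boundary $S$. On smooth domains $H^p$ is defined by surface measure, as in \cite{Stein}, \cite{ChenXing}. As far as we know, both questions have been open. The purpose of this paper is to answer them in the negative.

\begin{theorem}\label{th:Main}
Let $D$ be a bounded symmetric domain of tube type which has an irreducible factor of rank $\ge4$, or two irreducible factors of rank $\ge2$. Then there is a Corona datum $(g_1,g_2)$ on $D$ such that
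$$
g_1H^p(D)+g_2H^p(D)\neq H^p(D)\qquad\text{for every }\ 1<p<\infty,\ p\neq2.
$$
\end{theorem}

This covers the unit balls of $r\times r$ matrices and of symmetric $r\times r$ matrices for $r\ge4$. The smallest example is the product of two Lie balls of dimension $3$. Note that the failure occurs also for $p<2$, in contrast with \cite{Xing}.

\begin{theorem}\label{th:Convex}
Let $d\ge4$ and $4+\frac8{d-3}<p<\infty$.
\begin{enumerate}
\item[(1)] The $A^p-$Corona theorem fails on the product of two Lie balls of dimension $d$.
\item[(2)] The $H^p-$Corona theorem fails on some bounded convex domain in $\C^{2d+1}$ with $C^\infty-$boundary.
\end{enumerate}
In both cases two generators suffice.
\end{theorem}

Both theorems come from a transference principle whose proof does not use Theorem \ref{th:PWY}. Let $\Gamma\subset\R^n$ be an open convex cone containing no line, $\Gamma^\ast$ the set of linear forms which are nonnegative on $\Gamma$, and $T_\Gamma=\R^n+i\Gamma$.

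\begin{definition}\label{def:curved}
We say that $\Gamma$ is doubly curved if there are linear coordinates $X=(x,y,u)\in\R^2\times\R^2\times\R^{n-4}$ with $x_1,x_2>0$ on $\Gamma$, such that for every $s\in[-1,1]^2$ there exists $\xi_s\in\Gamma^\ast$ whose face $\Gamma_s:=\overline\Gamma\cap\{\xi_s=0\}$ has the following properties:
\begin{enumerate}
\item[(a)] $y_1=s_1x_1$ and $y_2=s_2x_2$ on $\Gamma_s$;
\item[(b)] $\Gamma_s$ contains a vector with $x=(1,0)$ and a vector with $x=(0,1)$.
\end{enumerate}
\end{definition}

For such a cone, the complexifications of $x_1,x_2$ map $T_\Gamma$ to $\Pi^2$, where $\Pi$ is the upper half-plane. We identify $\Pi$ with $\D$ through $\zeta=(1+iz)/(1-iz)$. A function on $\D^2$ then becomes a function on $T_\Gamma$, which we denote by the same letter.

\begin{theorem}\label{th:Transfer}
Let $\mathscr F$ be one of the following spaces:
\begin{enumerate}
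\item[(1)] $H^p(T_\Gamma)$, where $\Gamma$ is doubly curved, $1<p<\infty$ and $p\ne2$;
\item[(2)] $A^p(T_\Gamma)$, where $\Gamma$ is the product of two Lorentz cones of dimension $d\ge4$ and $4+\frac8{d-3}<p<\infty$.
\end{enumerate}
Then for every Corona datum $g$ on $\D^2$,
$$
C(g,\mathscr F)\le C(g,H^\infty(\D^2))\le C_{p,n}\,C(g,\mathscr F).
$$
\end{theorem}

The first inequality is obvious. To prove the second one, we divide a sum of waves whose frequencies lie close to $\partial\Gamma^\ast$. Each wave gives a Corona problem on a family of parallel bidiscs. For $p\neq2$ these problems are coupled by a weight, which is a power of the multiplicity with which the families overlap. This step is modelled on Meyer's lemma in Fefferman's solution of the ball multiplier problem \cite{Fefferman}, and on de Leeuw's restriction theorem \cite{deLeeuw}. For the related unboundedness of Szeg\"o and Bergman projections, see \cite{BB}, \cite{BBGR}.

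A Besicovitch set alone is not enough here, since the solution $h$ is not given by a prescribed operator. We need to realize an {\it arbitrary} weight on the torus as a multiplicity, up to universal constants. This is done in Lemma \ref{lm:Kakeya} by a critical branching process. The idea of estimating Kakeya sets by survival probabilities is due to Bateman--Katz \cite{BK}, who used a theorem of Lyons \cite{Lyons}. The last step, from all weights to a bounded solution, is the minimax argument of Amar \cite{Amar03} and Trent--Wick \cite{TW}.

Our counterexamples concern Problem \ref{pr:corona} as stated; we make no claim about the single equation $g\cdot h=1$. The method also leaves the following questions open.

\begin{problem}
Does the $H^2-$Corona theorem hold on every bounded symmetric domain? Does the $H^p-$Corona theorem hold on every smooth bounded convex domain for $2<p\le4$?
\end{problem}

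\section{Preliminaries}

Throughout, $1<p<\infty$ and $p'=p/(p-1)$. For $s,x\in\R^2$ we write $sx=(s_1x_1,s_2x_2)$. For finitely many scalar or vector-valued functions we put
$$
\|(f_j)\|_p:=\Big\|\Big({\sum}_j|f_j|^2\Big)^{1/2}\Big\|_{L^p}.
$$

\subsection{Hardy spaces and random signs}\label{subsec:Hardy}
We recall some standard facts (cf. \cite{SW}, \cite{Koranyi}, \cite{FK}). The space $H^p(T_\Gamma)$ consists of the holomorphic functions with $\sup_{Y\in\Gamma}\|f(\cdot+iY)\|_{L^p}<\infty$. Let $\spec f$ denote the support of the Fourier transform, normalized so that $\spec e^{i\eta}=\{\eta\}$ for a linear form $\eta$. Boundary values identify $H^p(T_\Gamma)$ isometrically with
$$
\{f\in L^p(\R^n):\spec f\subset\Gamma^\ast\},
$$
and $f(\cdot+iY)$ is the convolution of $f$ with the Poisson kernel, which is a probability density. Schwartz functions with compact spectrum in $\Gamma^\ast$ are dense in $H^p(T_\Gamma)$.

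Every bounded symmetric domain $D$ of tube type is the image of the tube over a symmetric cone under the Cayley transform $c$. If $J$ is the complex Jacobian of $c$, then $f\mapsto J^{1/p}f\circ c$ is an isomorphism of $H^p(D)$ onto $H^p(T_\Gamma)$, and $f\mapsto J^{2/p}f\circ c$ is one of $A^p(D)$ onto $A^p(T_\Gamma)$. Hence the Corona problems on $D$ and on $T_\Gamma$ are equivalent. For the bidisc this reads
\begin{equation}\label{eq:Cayley}
H^p(\Pi^2)=\omega^{2/p}H^p(\D^2),\qquad \omega(\zeta):=(1+\zeta_1)(1+\zeta_2)/4.
\end{equation}

Let $\mathbf r_j$ be finitely many independent random signs. For $a_j\in\C^m$ and a $\C^m-$valued random variable $h$, Khintchine's inequality and its dual give
\begin{equation}\label{eq:Khintchine}
\E\Big|\sum_j\mathbf r_ja_j\Big|^p\le C_p\Big(\sum_j|a_j|^2\Big)^{p/2},\qquad
\Big(\sum_j|\E(\mathbf r_jh)|^2\Big)^{p/2}\le C_p\,\E|h|^p,
\end{equation}
with $C_p$ independent of $m$.

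\subsection{Examples of doubly curved cones}
We write the Lorentz cone of dimension $d\ge3$ as
$$
\Lambda_d=\{(x,y,v,x')\in\R\times\R\times\R^{d-3}\times\R:\ x>0,\ xx'>y^2+|v|^2\}.
$$
The tube over $\Lambda_d$ is biholomorphic to the Lie ball in $\C^d$. For $b\in\R^{d-2}$ consider the linear form
\begin{equation}\label{eq:Lorentz}
\ell_b:=x'-2b\cdot(y,v)+|b|^2x=t+x|a-b|^2,\quad\text{where }\ a=\frac{(y,v)}x,\ \ t=x'-x|a|^2.
\end{equation}
It belongs to $\Lambda_d^\ast$, and its face is the ray through $(1,b,|b|^2)$.

\begin{lemma}\label{lm:examples}
The cone of every domain in Theorem \ref{th:Main} is doubly curved.
\end{lemma}

\begin{proof}
The product of a doubly curved cone with any other cone is doubly curved, so the remaining factors may be ignored.

An irreducible symmetric cone of rank $r\ge4$ consists of the positive definite Hermitian $r\times r$ matrices over $\R$, $\C$ or the quaternions. For $k=1,2$ put $x_k=X_{kk}$, $y_k=\operatorname{Re}X_{k,k+2}$ and $w_k=e_{k+2}-s_ke_k$, and let $\xi_s(X)=w_1^\ast Xw_1+w_2^\ast Xw_2$. On $\Gamma_s$ we have $Xw_k=0$, which gives (a). The matrices $(e_k+s_ke_{k+2})(e_k+s_ke_{k+2})^\ast$ give (b).

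Now consider an irreducible symmetric cone of rank $\ge2$. The Peirce projection associated with an idempotent of rank two (the upper left $2\times2$ block, in the case of matrices) maps it onto a Lorentz cone. It is the identity on the closure of that Lorentz cone, which is a face of the original cone (cf. \cite{FK}, Chapter IV). Given two such factors, we pull back the forms $x$, $y$ and $\ell_{(s_k,0)}$ to the $k$th factor. This defines $x_k,y_k$, and we let $\xi_s$ be the sum of the two forms $\ell_{(s_k,0)}$. Both (a) and (b) follow from the description of the face of $\ell_b$.
\end{proof}

\subsection{A Kakeya-type lemma}
A point $(s,a)\in\R^2\times\R^2$ represents the plane $y=a+sx$ in $\R^4$. We call a probability measure {\it admissible} if it is a finite sum
\begin{equation}\label{eq:admissible}
\nu={\sum}_j\delta_{s_j}\otimes\phi_j(a)^2\,da,\qquad s_j=(s_{j1},s_{j2})\in\R^2,
\end{equation}
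with $\phi_j\ge0$ bounded and compactly supported. For $\theta\in\mathbb T^2:=(\R/\pi\mathbb Z)^2$, represented in $(-\pi/2,\pi/2]^2$, put
$$
\pi_\theta(s,a)=(s_1\sin\theta_1+a_1\cos\theta_1,\ s_2\sin\theta_2+a_2\cos\theta_2).
$$
If $\cos\theta_1\cos\theta_2\ne0$, then the image of $\nu$ under $\pi_\theta$ has a density $\rho_\theta$. Set
$$
M_q(\theta)=\int_{\R^2}\rho_\theta^q\quad(q>0),\qquad \Delta_N(\theta)=|\sin N\theta_1\,\sin N\theta_2|.
$$

\begin{lemma}\label{lm:Kakeya}
Let $\tau$ be a positive continuous function on $\mathbb T^2$. For every sufficiently large even integer $N$ there is a random admissible measure $\nu$ such that
\begin{equation}\label{eq:Kakeya}
\Delta_N(\theta)^{2q}\,\E M_q(\theta)\le C_q\,\tau(\theta)^{q-1}
\end{equation}
whenever $q>0$ and $\Delta_N(\theta)\neq0$. The constant $C_q$ depends only on $q$.
\end{lemma}

\begin{proof}
{\it Step 1: the building blocks.} Enumerate the points of $(\frac\pi N\mathbb Z/\pi\mathbb Z)^2$ as $\vartheta^1,\cdots,\vartheta^{N^2}$, with $\vartheta^1=(\pi/2,\pi/2)$. Put $L_l=\tau(\vartheta^l)^{-1/2}N\log N$, and let $\mu_l$ be the uniform probability measure on the square
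$$
\{(s,a):\ (s_k,a_k)=t_k(\cos\vartheta_k^l,-\sin\vartheta_k^l),\ \ 0\le t_k\le L_l,\ \ k=1,2\}.
$$
Note that $\mu_1$ is admissible. Fix $\theta$ with $\Delta_N(\theta)\ne0$. The image of $\mu_l$ under $\pi_\theta$ is uniform on a rectangle $R_l$ with sides $L_l|\sin(\theta_k-\vartheta^l_k)|$. Its density there is
$$
c_l=\frac1{|R_l|}=\frac{\tau(\vartheta^l)}{(N\log N)^2\,|\sin(\theta_1-\vartheta_1^l)\sin(\theta_2-\vartheta_2^l)|}.
$$
Call $l$ {\it good} for $\theta$ if $|\theta_k-\vartheta_k^l|\ge\pi/N$ for $k=1,2$, distances being taken in $\R/\pi\mathbb Z$. We claim that for all large $N$, uniformly in $\theta$,
\begin{equation}\label{eq:sums}
{\sum}_{l\ \rm good}\,c_l\ge\tau(\theta)/32,\qquad \Sigma:={\sum}_l\,c_l\le C\tau(\theta)/\Delta_N(\theta),
\end{equation}
with an absolute constant $C$.

Choose $\kappa>0$ such that $1/2\le\tau(\vartheta)/\tau(\theta)\le2$ whenever $|\theta_k-\vartheta_k|\le\kappa$ for $k=1,2$. Consider the sum of $1/|\sin(\theta_k-\vartheta_k)|$ over $\vartheta_k\in\frac\pi N\mathbb Z/\pi\mathbb Z$. Its largest term is at most $CN/|\sin N\theta_k|$, and the other terms add up to at most $CN\log N$. The terms with $|\theta_k-\vartheta_k|>\kappa$ add up to at most $C_\kappa N$. Those with $\pi/N\le|\theta_k-\vartheta_k|\le\kappa$ add up to at least $\frac14N\log N$ if $N$ is large. This gives the first inequality in \eqref{eq:sums}, and also
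$$
\Sigma\le\Delta_N(\theta)^{-1}\Big(C\tau(\theta)+\frac{C_\kappa\max\tau}{\log N}\Big).
$$
The second inequality follows, since $\min\tau>0$.

\smallskip
{\it Step 2: the branching process.} We construct random admissible measures $\nu_l$, each supported in a ball $B(0,r_l)$ of nonrandom radius. Put $\nu_1=\mu_1$. Given $\nu_{l-1}$, take an integer $b\ge2$, points $Q_1,\cdots,Q_{b^2}$ with law $\mu_l$, and $b^2$ copies of $\nu_{l-1}$, all of them independent. Push the $j$th copy forward by $Q\mapsto Q_j+Q/b$, and let $\nu_l$ be the average of the resulting measures.

If $l$ is good for $\theta$, then both sides of $R_l$ are at least $2L_l/N$. Hence we may choose $b$ so large that the $(r_{l-1}/b)-$neighborhood $R_l^+$ of $R_l$ satisfies
\begin{equation}\label{eq:rectangle}
|R_l^+|\le(1+N^{-2})|R_l|
\end{equation}
for all such $\theta$. We set $\nu=\nu_{N^2}$. This construction does not depend on $\theta$.

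For our fixed $\theta$, let $\rho_l$ be the density of the image of $\nu_l$ under $\pi_\theta$. It is supported in $R_l^+$, and
$$
\rho_l(y)=\sum_{j=1}^{b^2}Z_j(y),\qquad Z_j(y)=\rho_{l-1}^{(j)}\big(b(y-\pi_\theta Q_j)\big),
$$
where the $\rho_{l-1}^{(j)}$ are the corresponding copies of $\rho_{l-1}$. For each $y$ the variables $Z_j(y)$ are independent and identically distributed.

\smallskip
{\it Step 3: the case $q\ge1$.} For integers $q\ge1$ put $A_{l,q}=\E\int\rho_l^q$. Then $A_{l,1}=1$ and $A_{1,q}=c_1^{q-1}$. The function $\psi_q(y):=b^2\,\E Z_1(y)^q$ is the convolution of $c_l1_{R_l}$ with a nonnegative function of integral $A_{l-1,q}$. Thus
$$
\int\psi_q=A_{l-1,q},\qquad \sup\psi_q\le c_lA_{l-1,q}.
$$
Expanding the $q$th power and using independence, we get $\E\rho_l(y)^q\le\sum_{\mathcal P}\prod_{B\in\mathcal P}\psi_{|B|}(y)$, where $\mathcal P$ runs over the partitions of $\{1,\cdots,q\}$. Therefore
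$$
A_{l,q}\le A_{l-1,q}+\sum_{|\mathcal P|\ge2}c_l^{|\mathcal P|-1}\prod_{B\in\mathcal P}A_{l-1,|B|}.
$$
Suppose that $A_{l,e}\le C_e\Sigma^{e-1}$ for all $l$ and all integers $1\le e<q$. Since $c_l\le\Sigma$, the last sum is at most $C_qc_l\Sigma^{q-2}$. Summing over $l$ gives $A_{l,q}\le C_q\Sigma^{q-1}$. By induction, $\E M_q\le C_q\Sigma^{q-1}$ for all integers $q\ge1$. H\"older's inequality for the probability measure $\rho_\theta\,dy\,d\mathbb P$ extends this to all real $q\ge1$. Now \eqref{eq:Kakeya} follows from \eqref{eq:sums}, because $\Delta_N\le1$.

\smallskip
{\it Step 4: the case $q<1$.} Put $S_l=\E\,|\{\rho_l>0\}|$. Then $S_1=1/c_1$, and $S_l\le S_{l-1}$ by subadditivity. For fixed $y$, the event $Z_j(y)>0$ has probability at most $t/b^2$, where $t=c_lS_{l-1}$. By independence,
$$
\mathbb P(\rho_l(y)>0)\le1-\Big(1-\frac t{b^2}\Big)_+^{b^2}\le1-\Big(1-\frac t2\Big)_+^2\le\frac t{1+t/4}.
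$$
If $l\ge2$ is good, we integrate over $R_l^+$ and use \eqref{eq:rectangle} to obtain
$$
\frac1{S_l}\ge\frac1{1+N^{-2}}\Big(\frac1{S_{l-1}}+\frac{c_l}4\Big).
$$
Since $(1+N^{-2})^{N^2}\le3$, it follows that $1/S_{N^2}\ge\frac1{12}\sum_{l\ \rm good}c_l\ge\tau(\theta)/384$. Finally, H\"older's inequality and $\int\rho_\theta=1$ give $\E M_q\le S_{N^2}^{1-q}\le384\,\tau(\theta)^{q-1}$.
\end{proof}

\section{The case of Hardy spaces}\label{sec:Hardy}

In this section we prove Theorem \ref{th:Transfer}(1). Suppose that $C(g,\mathscr F)<A<\infty$. Here and in \S\,\ref{subsec:Bergman}, the letter $C$ denotes constants depending only on $p$ and $n$. For an admissible measure \eqref{eq:admissible} and $x\in\R^2$, set
$$
\varrho_x(y)={\sum}_j\phi_j(y-s_jx)^2,\qquad \mathcal M_q(x)=\int_{\R^2}\varrho_x^q.
$$
Note that $\mathcal M_1=1$. The key point is the following two-weight estimate on the bidisc.

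\begin{proposition}\label{prop:weights}
For every admissible measure $\nu$ and every $\Phi\in H^p(\Pi^2)$ there exists $K\in H^p(\Pi^2)^{\oplus m}$ with $g\cdot K=\Phi$ and
\begin{equation}\label{eq:weights}
\int_{\R^2}|K|^p\mathcal M_{p'/2}^{1-p}\,dx\le CA^p\int_{\R^2}|\Phi|^p\mathcal M_{p/2}\,dx.
\end{equation}
\end{proposition}

\begin{proof}
Dilating $\nu$ by a factor $\kappa$ multiplies $\mathcal M_q$ by $\kappa^{2-2q}$, hence both sides of \eqref{eq:weights} by $\kappa^{2-p}$. We may therefore assume that $s_j\in[-1,1]^2$ for all $j$. We write linear forms on $\R^n$ as $\eta=\alpha\cdot x+\beta\cdot y+\gamma\cdot u$, and put
$$
W_j=\{(\alpha,\beta)\in\R^4:\ \alpha_k+s_{jk}\beta_k\ge0,\ \ k=1,2\}.
$$
Let $F_j$ be Schwartz functions on $\R^4$ with compact spectrum in $W_j$. In the first two steps we shall find $H_j\in L^p(\R^4)^{\oplus m}$ such that
\begin{equation}\label{eq:vector}
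g(x)\cdot H_j=F_j,\qquad\spec H_j\subset W_j,\qquad\|(H_j)\|_p\le CA\,\|(F_j)\|_p.
\end{equation}

Fix a linear form $\xi^0$ with $\xi^0(X)\ge2|X|$ on $\overline\Gamma$. Fix also a real Schwartz function $\chi$ on $\R^{n-4}$, with spectrum in the unit ball and $\int\chi^2=1$. For $\varepsilon>0$ put
$$
f_j(X)=F_j(x,y)\,e^{i\varepsilon\xi^0(X)}\chi(\varepsilon u).
$$
By property (a) of Definition \ref{def:curved} and the fact that $x_k\ge0$ on $\overline\Gamma$, we have
\begin{equation}\label{eq:positive}
\eta(X)\ge\varepsilon|X|\qquad\text{for all }\ \eta\in\spec f_j,\ X\in\Gamma_{s_j}.
\end{equation}

{\it Step 1.} We claim that there are $h_j\in L^p(\R^n)^{\oplus m}$ satisfying
\begin{equation}\label{eq:step1}
\begin{gathered}
g\cdot h_j=f_j,\qquad\|(h_j)\|_p\le CA\,\|(f_j)\|_p,\\
\spec h_j\subset\{\alpha_k+s_{jk}\beta_k\ge-C_0|\gamma|,\ \ k=1,2\},
\end{gathered}
\end{equation}
where $C_0$ does not depend on $\varepsilon$.

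Write $\xi_j=\xi_{s_j}$. The pairs $(X,\eta)$ with $X\in\overline\Gamma$, $|X|=1$ and $\eta\in\spec f_j$ form a compact set. By \eqref{eq:positive}, it is covered by the relatively open sets $\{\lambda\xi_j(X)+\eta(X)>0\}$, which increase with $\lambda$. Hence $\lambda\xi_j+\spec f_j\subset\Gamma^\ast$ for all $j$ if $\lambda$ is large. For each choice of signs we then have
$$
f:={\sum}_j\mathbf r_je^{i\lambda\xi_j}f_j\in H^p(T_\Gamma),
$$
and we choose $h\in H^p(T_\Gamma)^{\oplus m}$ with $g\cdot h=f$ and $\|h\|_{L^p}\le A\|f\|_{L^p}$. Put
$$
h_j=e^{-i\lambda\xi_j}\,\E(\mathbf r_jh).
$$
Then $g\cdot h_j=f_j$, and \eqref{eq:Khintchine} gives
$$
\|(h_j)\|_p^p\le C\,\E\|h\|_{L^p}^p\le CA^p\,\E\|f\|_{L^p}^p\le CA^p\|(f_j)\|_p^p.
$$
Every $\eta\in\spec h_j$ lies in $\Gamma^\ast-\lambda\xi_j$, and so is nonnegative on $\Gamma_{s_j}$. By (a) and (b), this face contains vectors of the form $(e_k,s_{jk}e_k,u_{jk})$, $k=1,2$. This proves \eqref{eq:step1} with $C_0=\max|u_{jk}|$.

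\smallskip
{\it Step 2.} We remove the variable $u$ by setting
$$
H_j^\varepsilon(x,y)=\varepsilon^{n-4}\int_{\R^{n-4}}h_j(X)\,e^{-i\varepsilon\xi^0(X)}\chi(\varepsilon u)\,du.
$$
Since $g$ does not depend on $u$, we have $g\cdot H_j^\varepsilon=F_j$. The inequalities of Minkowski and H\"older give
$$
\|(H_j^\varepsilon)\|_p\le\varepsilon^{(n-4)/p}\|\chi\|_{L^{p'}}\|(h_j)\|_p\le CA\,\|\chi\|_{L^{p'}}\|\chi\|_{L^p}\|(F_j)\|_p.
$$
If $(\alpha,\beta)\in\spec H_j^\varepsilon$, then $(\alpha,\beta,\gamma)+\varepsilon\xi^0\in\spec h_j$ for some $|\gamma|\le\varepsilon$. Hence $\alpha_k+s_{jk}\beta_k\ge-C_1\varepsilon$, with $C_1$ independent of $\varepsilon$. Any weak limit of $(H_j^\varepsilon)$ as $\varepsilon\to0$ therefore satisfies \eqref{eq:vector}.

\smallskip
{\it Step 3.} Now take $F_j(x,y)=\Phi(x)\phi_j(y-s_jx)$. Approximate $\Phi$ in $H^p(\Pi^2)$, and $\phi_j$ in $L^p$, by Schwartz functions with compact spectrum. This shows that $F_j$ is an $L^p-$limit of functions of the kind treated above. By weak compactness, \eqref{eq:vector} is solvable for these $F_j$ as well. Define
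$$
K(x)=\sum_j\int_{\R^2}H_j(x,y)\phi_j(y-s_jx)\,dy=\sum_j\int_{\R^2}H_j(x,a+s_jx)\phi_j(a)\,da.
$$
The function $(x,a)\mapsto H_j(x,a+s_jx)$ lies in $L^p$ and has spectrum in $[0,\infty)^2\times\R^2$. Hence $K\in H^p(\Pi^2)^{\oplus m}$. Moreover $g\cdot K=\Phi\mathcal M_1=\Phi$. By the inequalities of Cauchy--Schwarz and H\"older,
$$
|K(x)|\le\int\Big(\sum_j|H_j|^2\Big)^{1/2}\varrho_x^{1/2}\,dy
\le\mathcal M_{p'/2}(x)^{1/p'}\bigg(\int\Big(\sum_j|H_j|^2\Big)^{p/2}dy\bigg)^{1/p}.
$$
Thus the left side of \eqref{eq:weights} is at most $\|(H_j)\|_p^p$. It remains to observe that $\|(F_j)\|_p^p=\int|\Phi|^p\mathcal M_{p/2}\,dx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Transfer}(1)]
We first transfer \eqref{eq:weights} to the torus. Put $x_k=\tan\theta_k$, so that $\zeta_k=e^{2i\theta_k}$ and $|\omega|=\cos\theta_1\cos\theta_2$. Then
$$
dx=|\omega|^{-2}d\theta,\qquad\varrho_x(y)=|\omega|\,\rho_\theta(y_1\cos\theta_1,y_2\cos\theta_2),\qquad\mathcal M_q=|\omega|^{q-1}M_q.
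$$
Since $(p'/2-1)(1-p)=p/2-1$, inequality \eqref{eq:weights} becomes
\begin{equation}\label{eq:torus}
\int_{\mathbb T^2}|K|^p|\omega|^{p/2-3}M_{p'/2}^{1-p}\,d\theta\le CA^p\int_{\mathbb T^2}|\Phi|^p|\omega|^{p/2-3}M_{p/2}\,d\theta.
\end{equation}

Let $E\subset\D^2$ be compact and let $\mu$ be a probability measure on $E$. Integrating the Poisson kernel of $\D^2$ against $\mu$, we obtain a positive continuous function $w$ on $\mathbb T^2$ with $\int w\,d\theta=1$ and
\begin{equation}\label{eq:Poisson}
\int_E|h|\,d\mu\le\int_{\mathbb T^2}|h|\,w\,d\theta,\qquad\forall\,h\in H^1(\D^2)^{\oplus m}.
\end{equation}
Because $p\neq2$, we may apply Lemma \ref{lm:Kakeya} with $\tau=w^{2/(p-2)}$. We have $\tau^{p/2-1}=w$ and $\tau^{p'/2-1}=w^{1-p'}$. Integrating \eqref{eq:Kakeya} for $q=p/2$ and $q=p'/2$, we see that for each large even $N$ there is an admissible measure with
\begin{equation}\label{eq:choice}
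\int_{\mathbb T^2}\Delta_N^pM_{p/2}\,d\theta+\int_{\mathbb T^2}\Delta_N^{p'}w^{p'}M_{p'/2}\,d\theta\le C.
\end{equation}

Put $P_N=(1-\zeta_1^N)(1-\zeta_2^N)/4$. Then $|P_N|=\Delta_N$ on the torus, and $P_N/\omega$ is a polynomial since $N$ is even. In particular both functions $P_N\,\omega^{\pm(1/p-1/2)}$ are bounded. By \eqref{eq:Cayley}, we have $\Phi:=P_N\,\omega^{3/p-1/2}\in H^p(\Pi^2)$. Let $K$ be given by Proposition \ref{prop:weights}. Using \eqref{eq:Cayley} again, we get
$$
h_N:=P_N\,\omega^{1/2-3/p}K\in H^p(\D^2)^{\oplus m},\qquad g\cdot h_N=P_N^2.
$$
By \eqref{eq:torus} and \eqref{eq:choice},
$$
\int_{\mathbb T^2}|h_N|^p\Delta_N^{-p}M_{p'/2}^{1-p}\,d\theta\le CA^p\int_{\mathbb T^2}\Delta_N^pM_{p/2}\,d\theta\le CA^p.
$$
H\"older's inequality and \eqref{eq:choice} now yield
$$
\int_{\mathbb T^2}|h_N|\,w\,d\theta\le\Big(\int|h_N|^p\Delta_N^{-p}M_{p'/2}^{1-p}\Big)^{1/p}\Big(\int\Delta_N^{p'}w^{p'}M_{p'/2}\Big)^{1/p'}\le CA.
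$$
As $w$ is bounded below, the $h_N$ form a normal family. Moreover $P_N^2\to1/16$ locally uniformly in $\D^2$. Let $\mathcal S$ be the convex set of all holomorphic solutions of $g\cdot h=1$ on $\D^2$. Passing to a limit and using \eqref{eq:Poisson}, we conclude that
\begin{equation}\label{eq:average}
\inf_{h\in\mathcal S}\int_E|h|\,d\mu<C_\ast A,
\end{equation}
where $C_\ast$ depends only on $p$ and $n$.

Suppose that $\max_E|h|\ge C_\ast A$ for all $h\in\mathcal S$. In the space of real continuous functions $\varphi$ on $E$, the convex set $\{\varphi:\varphi\ge|h|\text{ for some }h\in\mathcal S\}$ is then disjoint from the open convex set $\{\varphi<C_\ast A\}$. The Hahn--Banach theorem gives a probability measure on $E$ which violates \eqref{eq:average}. Hence for every $E$ some $h\in\mathcal S$ satisfies $\max_E|h|<C_\ast A$. Exhausting $\D^2$ and applying Montel's theorem, we obtain $h\in\mathcal S$ with $|h|\le C_\ast A$ on $\D^2$.
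\end{proof}

Theorem \ref{th:Main} follows by applying Theorem \ref{th:Transfer}(1) to the datum of Theorem \ref{th:PWY}, in view of Lemma \ref{lm:examples} and \S\,\ref{subsec:Hardy}.

\section{The case of Bergman spaces and of convex domains}

\subsection{Bergman spaces}\label{subsec:Bergman}
Let $\Gamma=\Lambda_d\times\Lambda_d$, $n=2d$ and $p>4+\frac8{d-3}$. Here $x_k,y_k$ are the coordinates $x,y$ of the $k$th factor. The idea is to spread each wave over all slopes in the $v-$directions. The Bergman norm is then carried by a thin neighborhood of the Shilov boundary. This is expressed by the following estimate.

\begin{lemma}\label{lm:integral}
For $Y\in\Lambda_d$ set
$$
I(Y)=\sup_{|s|\le1}\ 2^{3-d}\int_{[-1,1]^{d-3}}e^{-2\ell_{(s,\sigma)}(Y)}\,d\sigma.
$$
Then $\int_{\Lambda_d}I^{p/2}\,dY<\infty$.
\end{lemma}

\begin{proof}
In the coordinates $x>0$, $a\in\R^{d-2}$, $t>0$ of \eqref{eq:Lorentz} we have $dY=x^{d-2}dx\,da\,dt$ and
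$$
I(Y)\le Ce^{-2t}(1+x)^{-(d-3)/2}\exp\big(-x\operatorname{dist}(a,[-1,1]^{d-2})^2\big).
$$
Hence the integral is at most
$$
C\int_0^\infty(1+x)^{-p(d-3)/4}\big(x^{d-2}+x^{(d-2)/2}\big)\,dx,
$$
which is finite since $p(d-3)/4>d-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Transfer}(2)]
Let $C(g,A^p(T_\Gamma))<A<\infty$. In \S\,\ref{sec:Hardy} the solvability hypothesis was used only to prove \eqref{eq:step1}. So it suffices to prove \eqref{eq:step1} again for the same functions $f_j$. These are entire, as their spectra are compact.

For $\sigma=(\sigma_1,\sigma_2)\in Q:=[-1,1]^{2(d-3)}$, let $\xi_{j,\sigma}$ be the sum of the forms $\ell_{(s_{jk},\sigma_k)}$ on the two factors. The face of $\xi_{j,\sigma}$ is generated by two vectors $(e_k,s_{jk}e_k,u)$, $k=1,2$, with $|u|\le C_0$ for a dimensional constant $C_0$. In particular \eqref{eq:positive} holds on this face. The compactness argument of Step 1, with $\sigma$ as an additional parameter, gives $\lambda_0>0$ and an interior point $\eta_0$ of $\Gamma^\ast$ such that
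\begin{equation}\label{eq:interior}
\lambda_0\xi_{j,\sigma}+\spec f_j\subset\eta_0+\Gamma^\ast\qquad\text{for all }j\text{ and all }\sigma\in Q.
\end{equation}
Let $\sigma^1,\sigma^2,\cdots$ be equidistributed in $Q$, and write $\xi_{jl}=\xi_{j,\sigma^l}$. For $\lambda\ge\lambda_0$ and independent signs $\mathbf r_{jl}$, put
$$
f(Z)=L^{-1/2}\sum_j\sum_{l=1}^L\mathbf r_{jl}\,e^{i(\lambda+\lambda_0)\xi_{jl}(Z)}f_j(Z).
$$

Fix $Y\in\Gamma$. Let $l(j)\le L$ minimize $\xi_{jl}(Y)$, and put $\tilde f_j=e^{i\lambda_0\xi_{j,l(j)}}f_j$. By \eqref{eq:Khintchine},
$$
\E|f(X+iY)|^p\le C\,I_L(\lambda Y)^{p/2}\Big(\sum_j|\tilde f_j(X+iY)|^2\Big)^{p/2},\qquad I_L:=\max_j\frac1L\sum_{l=1}^Le^{-2\xi_{jl}}.
$$
By \eqref{eq:interior} and the Poisson representation, $\|(\tilde f_j(\cdot+iY))\|_p\le e^{-\eta_0(Y)}\|(f_j)\|_p$. Thus $f\in A^p(T_\Gamma)$ and
$$
\E\|f\|_{A^p}^p\le C\,\|(f_j)\|_p^p\int_\Gamma I_L(\lambda Y)^{p/2}e^{-p\eta_0(Y)}\,dY.
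$$
We have $I_L\le1$ and $\lim_{L\to\infty}I_L(Y_1,Y_2)\le I(Y_1)I(Y_2)$. By dominated convergence and Lemma \ref{lm:integral}, we may choose $L=L(\lambda)$ so that
\begin{equation}\label{eq:Bergman}
\E\|f\|_{A^p}^p\le C\lambda^{-n}\|(f_j)\|_p^p.
\end{equation}

For each choice of signs take $h$ with $g\cdot h=f$ and $\|h\|_{A^p}\le A\|f\|_{A^p}$. Fix $Y_\ast\in\Gamma$ and put $Y_\lambda=Y_\ast/\lambda$. Every point of $Y_\lambda+\Gamma$ is at distance at least $1/(C\lambda)$ from $\partial\Gamma$. The mean value inequality therefore shows that $h(\cdot+iY_\lambda)\in H^p(T_\Gamma)^{\oplus m}$, with
\begin{equation}\label{eq:mean}
\|h(\cdot+iY_\lambda)\|_{L^p}^p\le C\lambda^n\|h\|_{A^p}^p.
\end{equation}
Define
$$
h_j^\lambda(X)=L^{-1/2}\sum_{l=1}^Le^{-i(\lambda+\lambda_0)\xi_{jl}(X+iY_\lambda)}\,\E\big(\mathbf r_{jl}\,h(X+iY_\lambda)\big).
$$
Then $g(\cdot+iY_\lambda)\cdot h_j^\lambda=f_j(\cdot+iY_\lambda)$. The exponentials have modulus at most $e^{2\xi_{jl}(Y_\ast)}\le C$. The Cauchy--Schwarz inequality in $l$, followed by \eqref{eq:Khintchine}, \eqref{eq:mean} and \eqref{eq:Bergman}, gives
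$$
\|(h_j^\lambda)\|_p^p\le C\,\E\|h(\cdot+iY_\lambda)\|_{L^p}^p\le CA^p\|(f_j)\|_p^p.
$$
The spectrum of the $l$th summand consists of forms which are nonnegative on the face of $\xi_{jl}$. Hence $h_j^\lambda$ satisfies the spectral condition in \eqref{eq:step1}. As $\lambda\to\infty$, we have $g(\cdot+iY_\lambda)\to g$ boundedly almost everywhere and $f_j(\cdot+iY_\lambda)\to f_j$ in $L^p$. Therefore any weak limit of $(h_j^\lambda)$ satisfies \eqref{eq:step1}.
\end{proof}

Together with Theorem \ref{th:PWY}, this proves Theorem \ref{th:Convex}(1).

\subsection{Smooth convex domains}
The product of two Lie balls is the unit ball of a norm on $\C^{2d}$. Thus Theorem \ref{th:Convex}(2) is a consequence of the following observation.

\begin{proposition}
Let $D\subset\C^n$ be the open unit ball of a norm, and let $g$ be a Corona datum on $D$. There are a smooth bounded convex domain $\Omega\subset\C^{n+1}$ and a Corona datum $G$ on $\Omega$, with the same number of generators, such that $C(G,H^p(\Omega))<\infty$ implies $C(g,A^p(D))<\infty$.
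\end{proposition}

\begin{proof}
Take a smooth convex function $\kappa\ge0$ on $\R$ which vanishes exactly on $(-\infty,0]$. Let $\psi(z)$ be the integral of $\kappa(\operatorname{Re}\ell(z)-1)$ over $\ell$ in the unit ball of the dual norm. Then $\psi$ is smooth, convex, and vanishes exactly on $\overline D$. Hence
$$
\Omega:=\{(z,w)\in\C^n\times\C:\ |w|^2+\psi(z)<1\}
$$
is a smooth bounded convex domain.

The function $R(r)=\max\{\|z\|:\psi(z)\le1-r^2\}$ decreases to $1$ as $r\uparrow1$. Choose $r_j\uparrow1$ with $1/R(r_j)\ge1-2^{-j-1}$, and integers $n_j$ with $r_j^{n_j}\le\min\{1/2,1/R(0)\}$. Put
$$
t(w)={\sum}_{j\ge1}2^{-j}w^{n_j}.
$$
Then $t(r)\le1/R(0)$ for $0\le r\le r_1$, and $t(r)\le1-2^{-j-1}$ for $r_j\le r\le r_{j+1}$. It follows that $|t(w)|\le1/R(|w|)$, while $t(r)\to1$ as $r\uparrow1$. Since $\|z\|<R(|w|)$ on $\Omega$, the formula $G(z,w)=g(t(w)z)$ defines a Corona datum on $\Omega$.

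Suppose that $C(G,H^p(\Omega))<A<\infty$. Let $f$ be a polynomial on $\C^n$, and put
$$
k_a(w)=(1-a^2)^{1/p}(1-aw)^{-2/p},\qquad0<a<1.
$$
The mean of $|k_a|^p$ over the circle $|w|=r$ is at most $1$ for $r\le1$. As $a\uparrow1$, $k_a$ tends to $0$ locally uniformly in $\D$. The set $\partial\Omega\cap\{|w|\ge1/2\}$ is parametrized by $w=(1-\psi(z))^{1/2}e^{i\theta}$, and its surface measure is at most $C_\Omega\,dV(z)\,d\theta$. By dominated convergence,
$$
\limsup_{a\uparrow1}\|fk_a\|_{H^p(\Omega)}\le C_\Omega\|f\|_{A^p(D)}.
$$
Choose $h_a$ with $G\cdot h_a=fk_a$ and $\|h_a\|_{H^p(\Omega)}\le A\|fk_a\|_{H^p(\Omega)}$. The level set $\{|w|^2+\psi=r^2\}$ contains $D\times\{|w|=r\}$. The estimate for point evaluations in $H^p(\D)$ therefore gives
$$
(1-a^2)\int_D|h_a(z,a)|^p\,dV\le\int_D\|h_a(z,\cdot)\|_{H^p(\D)}^p\,dV\le\|h_a\|_{H^p(\Omega)}^p.
$$
Thus $\tilde h_a:=(1-a^2)^{1/p}h_a(\cdot,a)$ stays bounded in $A^p(D)^{\oplus m}$ as $a\uparrow1$, and $g(t(a)z)\cdot\tilde h_a(z)=f(z)$. A normal limit $h$ satisfies $g\cdot h=f$ and $\|h\|_{A^p}\le C_\Omega A\|f\|_{A^p}$. Since polynomials are dense in $A^p(D)$, another normal family argument completes the proof.
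\end{proof}

\section{A remark on the exponent $p=2$}

For $p=2$ both weights in \eqref{eq:weights} are equal to $1$, so the overlap of the planes is invisible. The exclusion of this exponent from Theorem \ref{th:Transfer}(1) is necessary.

Indeed, let $\Gamma=\Lambda_d\times\Lambda_d$ with $d\ge3$. Up to a null set, $\Lambda_d^\ast$ consists of the forms $\alpha x+\beta y+\gamma\cdot v+\alpha'x'$ with
$$
\alpha'>0,\qquad\alpha\ge(\beta^2+|\gamma|^2)/(4\alpha').
$$
Hence the sections of $\Gamma^\ast$ in the variables $(\alpha_1,\alpha_2)$ are translated quadrants. Take the Fourier transform in all variables other than $x_1,x_2$, and multiply by the exponential which moves each quadrant to the origin. This identifies $H^2(T_\Gamma)$ with $H^2(\Pi^2)\otimes\mathcal K$ for some Hilbert space $\mathcal K$, and the identification commutes with multiplication by functions of $x_1,x_2$. For any Corona datum $g$ on $\D^2$, the map $h\mapsto g\cdot h$ has a bounded linear right inverse on $H^2(\Pi^2)$, by \cite{Li}, \cite{Lin}. Tensoring it with the identity, we get
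$$
C(g,H^2(T_\Gamma))\le C(g,H^2(\D^2))<\infty.
$$
Thus on the product $D$ of two Lie balls, and for the datum coming from Theorem \ref{th:PWY}, the equality $g_1H^p(D)+g_2H^p(D)=H^p(D)$ holds for exactly one exponent in $(1,\infty)$, namely $p=2$.

\end{document}
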